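\documentclass[onecolumn,aps,prl,amssymb,amsmath,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hin}{\mathfrak{h}^{\mathrm{in}}}
\newcommand{\hout}{\mathfrak{h}^{\mathrm{out}}}
\newcommand{\tens}{\otimes}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{An exact ``general boundary'' formulation\\
for interacting non-relativistic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

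\begin{abstract}
I construct a ``general boundary'' formulation of non-relativistic
many-body quantum mechanics, in real time and without perturbation
theory. Space-time regions may be bounded by moving walls and by pieces
of time-slices, and may have corners. Each region receives a unitary
amplitude between Fock spaces that depend locally on its boundary. I
prove that cutting a region and summing over all particle numbers on
the cut restores its amplitude exactly, with no anomaly. The sum is
taken with a retarded regulator and in the sense of Abel. This holds
for smooth, Coulomb and contact pair potentials. For local interactions
the amplitude of the cut region factorizes, so that all the axioms
proposed by Oeckl in 2003 are realized. Examples are particles in an
external potential in any dimension, the Lieb--Liniger gas, and a
self-interacting Bose field with quartic dispersion in $3+1$
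dimensions.
\end{abstract}

\maketitle

Quantum mechanics tells us how to compose processes that follow one
another in time. It has no such rule for processes that happen side by
side and exchange particles. The ``general boundary'' formulation of
Oeckl \cite{Oe03} asks for one. Oeckl argued heuristically that the
path integral supplies it for non-relativistic quantum mechanics
(NRQM), with many-particle boundary states accounting for paths that
enter a region repeatedly. The difficulty is that a typical path which
meets a timelike hypersurface meets it infinitely often, and that
confining paths to one side produces total reflection \cite{HY}. Hartle
had in fact concluded that the sum over histories yields a Hilbert
space description, in general, only on time-slices \cite{Ha}; see also
\cite{YT}. The path decomposition expansion \cite{AK} avoids the
problem by recording first or last crossings, but it does not provide
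unitary amplitudes for regions.

The axioms have since been refined \cite{Oe05,OO}. They have been
realized for linear field theories \cite{Oe10,Oe12,CO20} and for
two-dimensional Yang--Mills theory, which has no local degrees of
freedom \cite{Oe06}. Interactions in the presence of timelike
boundaries have been treated perturbatively \cite{CO08}. Gluing
theorems for interacting fields exist in Euclidean signature
\cite{Pi,Lin,GKRV,KMW}. I know of no non-perturbative example in real
time of an interacting continuum theory with local degrees of freedom
that composes along timelike hypersurfaces.

Here I give such examples, and I turn the proposal of \cite{Oe03} for
NRQM into a theorem. The main idea is to change what is counted on the
boundary. I split the wave function and its normal derivative into an
incoming and an outgoing wave, and count the quanta of these waves
instead of the intersections of paths. Each crossing number then has a
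well defined amplitude, and these amplitudes add up to the right
answer.

Several ingredients are borrowed. The splitting is the impedance
splitting of domain decomposition and of systems theory \cite{De,MS}.
Setting the incoming wave to zero gives the absorbing boundary
condition of Werner and Tumulka \cite{We,Tu}. Incoming and outgoing
particles on timelike hyperplanes appear in \cite{Oe05b}. The waves are
quantized as in input-output theory \cite{GC,HP}, in the boundary value
form of \cite{Ch,Gr}, and gluing is a feedback loop with vanishing
delay in the sense of \cite{GJ}. The new analytical results are
unitarity for the unbounded, time-dependent boundary couplings that
occur here, and convergence of the feedback to the uncut interacting
dynamics. The reduction formula of \cite{GJ} does not give the latter,
since its invertibility condition fails for this loop.

\section{``General boundary'' axioms}

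I set $\hbar=1$ and take the mass to be $1/2$. Consider identical
bosons in $\R^d$ with Hamiltonian
\[
 \sum_j\bigl(-\Delta_j+V(t,x_j)\bigr)+\sum_{i<j}W(x_i-x_j).
\]
The external potential $V$ is real, smooth, and bounded with all its
derivatives. The pair potential $W$ is either an even function of the
same kind, or $g/|x|$ with $d=3$, or $g\delta(x)$ with $d=1$. Here
$g\in\R$ is arbitrary. The last case is the Lieb--Liniger gas
\cite{LL}.

A \emph{section} is an open set $\Omega\subset\R^d$ with compact
Lipschitz boundary. It may be disconnected, unbounded, empty or all of
$\R^d$. A \emph{tube} over a compact time interval $I$ is a set
$\{(t,\Phi_t(x)):t\in I,\ x\in\overline\Omega\}$, where $\Phi_t$ is a
smooth family of diffeomorphisms of $\R^d$ equal to the identity
outside a fixed compact set. A \emph{region} is a union of finitely
many tubes over consecutive intervals. Its boundary consists of the
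\emph{walls} of the tubes and of horizontal \emph{faces}. If the
spatial cross-section jumps from $\Omega^-$ to $\Omega^+$ at some time,
then $\Omega^-\setminus\Omega^+$ is an outgoing face and
$\Omega^+\setminus\Omega^-$ is an incoming face. This includes the
first and the last time, where one of the two sets is empty.

I say that $M$ is \emph{glued} from $M_1$ and $M_2$ if the three
regions can be presented with the same intervals and the same $\Phi$,
and with sections satisfying $\Omega_1\cap\Omega_2=\emptyset$ and
$\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$. The common
boundary of $M_1$ and $M_2$ may end on $\partial M$, so gluing with
corners is included. I write $M_1\sqcup M_2$ for the \emph{cut} region,
in which the two sides of the common boundary are kept distinct.

A \emph{hypersurface} $\Sigma$ is a measurable part of the boundary of
a region, with its orientation. Let $\hin_\Sigma$ be the $L^2$ space of
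its walls and incoming faces, and $\hout_\Sigma$ that of its walls and
outgoing faces. Walls carry the measure $\xd t\,\xd S$, with $\xd S$
the spatial surface measure. Write $\cF$ for bosonic Fock space and
$\Gamma$ for the second quantization of a contraction. The axioms of
\cite{Oe03} take the following form.

(T1) The state space is
$\cH_\Sigma=\cF(\hin_\Sigma)\tens\cF(\hout_\Sigma)^*$.

(T2) If $\Sigma$ is partitioned into $\Sigma_1$ and $\Sigma_2$, then
$\cH_\Sigma=\cH_{\Sigma_1}\tens\cH_{\Sigma_2}$. This follows from the
exponential law for Fock spaces, even when $\Sigma$ is connected.

(T3) Reversal of orientation exchanges $\hin_\Sigma$ and
$\hout_\Sigma$, and so replaces $\cH_\Sigma$ by its dual.

(T4) The amplitude of $M$ is
$\rho_M(\Psi\tens\la\Psi'|)=\la\Psi',U_M\Psi\ra$ for an operator
$U_M:\cF(\hin_{\partial M})\to\cF(\hout_{\partial M})$. As for ordinary
transition amplitudes, $\rho_M$ is defined on the algebraic tensor
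product.

(T5) If $M$ is glued from $M_1$ and $M_2$ along $\Sigma$, then
\begin{equation}
 \rho_M(\psi_1\tens\psi_2)=\sum_\xi
 \rho_{M_1}(\psi_1\tens\xi)\,\rho_{M_2}(\xi^*\tens\psi_2),
\label{eq:T5}
\end{equation}
where $\xi$ runs through an orthonormal basis of $\cH_\Sigma$.

The sum in (\ref{eq:T5}) needs a summation prescription. A particle
that leaves one region through $\Sigma$ enters the other. Hence
$\mathfrak k=\hin_\Sigma\oplus\hout_\Sigma$ is a summand of both the
incoming and the outgoing one-particle space of the cut region, and
(\ref{eq:T5}) is a partial trace over $\cF(\mathfrak k)$. For an
operator $K$ of finite rank on $\mathfrak k$ put
\[
 \Tr_m[U\Gamma(K)]=\sum_\zeta\la\zeta|U|\Gamma(K)\zeta\ra,
\]
with $\zeta$ running through an orthonormal basis of the $m$-particle
subspace of $\cF(\mathfrak k)$. This is a finite-dimensional trace and
does not depend on the basis.

Divide the time interval of each tube into $N$ equal \emph{steps}. Let
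$K_N$ act on wall functions by moving them one step into the future,
unitarily along $\Phi$, and discarding the last step. On faces let it
be the identity. Then $K_N\to1$ strongly. Let $P$ run through a
sequence of finite rank projections on $\mathfrak k$ that increases to
$1$ and respects the decomposition into steps and faces.

\stmt{Theorem} \emph{The rules (Q1)--(Q3) below define operators $U_M$,
for all regions and cut regions, with the following properties.}

\emph{(a) $U_M$ is unitary and conserves particle number. For
$M=[t_1,t_2]\times\R^d$ it is the usual many-body propagator.}

\emph{(b) Let $M$ be glued from $M_1$ and $M_2$. For each $m$ the
amplitude for $m$ crossings,}
\begin{equation}
 U^{(m)}=\lim_{N\to\infty}\lim_{P\to1}
 \Tr_m\bigl[U_{M_1\sqcup M_2}\Gamma(K_NP)\bigr],
\label{eq:Um}
\end{equation}
\emph{exists as a strong limit and is a contraction. In the strong
sense,}
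\begin{equation}
 U_M=\lim_{r\uparrow1}\sum_{m=0}^\infty r^m\,U^{(m)} .
\label{eq:glue}
\end{equation}

\emph{(c) If $W=0$, or if $W=g\delta$ and $d=1$, then
$U_{M_1\sqcup M_2}=U_{M_1}\tens U_{M_2}$. Thus (T1)--(T5) all hold,
with (\ref{eq:T5}) summed as in (b).}

\emph{(d) Statements (a)--(c) also hold for $W=g\delta$ and $d\le3$ if
$-\Delta$ is replaced by $-\Delta+\beta\Delta^2$ with $\beta>0$, and
wall functions take values in $\C^{1+d}$.}
\medskip

A restriction such as that in (c) is to be expected. A potential of
non-zero range couples $M_1$ and $M_2$ even when no particle passes
between them. In (b) this coupling is kept in $U_{M_1\sqcup M_2}$.

\section{Impedance quantization}

Begin with one particle in a tube. Let
$v=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ and let $\nu$ be the outer
normal of $\Omega_t=\Phi_t(\Omega)$. The probability flux through the
moving wall is $2\re\bar\psi\pi$, where
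$\pi=-i\partial_\nu\psi-\frac12(v\cdot\nu)\psi$. Fix a constant
$\kappa>0$ and define the incoming and outgoing waves
\begin{equation}
 u=\frac{\kappa\psi-\pi}{\sqrt{2\kappa}},\qquad
 y=\frac{\kappa\psi+\pi}{\sqrt{2\kappa}} .
\label{eq:waves}
\end{equation}
The flux equals $|y|^2-|u|^2$, and reversing $\nu$ exchanges $u$ and
$y$. This is the origin of (T1) and (T3).

As in \cite{DJ}, identify $L^2(\Omega_t)$ with $L^2(\Omega)$ by the
unitary pull-back, which includes the square root of the Jacobian. Do
the same on the boundary with the surface Jacobian. The operator
$\partial_t+v\cdot\nabla+\frac12\dv v$ then becomes the time
derivative, which I denote by a prime. Define on $H^1(\Omega_t)$ the
Hermitian form
\begin{equation}
 \la\phi,A\psi\ra=\la\nabla\phi,\nabla\psi\ra+\la\phi,V\psi\ra
 +\tfrac i2\bigl(\la\phi,v\cdot\nabla\psi\ra
 -\la v\cdot\nabla\phi,\psi\ra\bigr).
\label{eq:form}
\end{equation}
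Gauss' theorem gives
\begin{equation}
 \la\phi,(v\cdot\nabla+\tfrac12\dv v)\psi\ra
 -\tfrac12\bigl(\la\phi,v\cdot\nabla\psi\ra
 -\la v\cdot\nabla\phi,\psi\ra\bigr)
 =\tfrac12\int_{\partial\Omega_t}(v\cdot\nu)\,\bar\phi\psi .
\label{eq:gauss}
\end{equation}
A smooth solution of the Schr\"odinger equation therefore satisfies
$\la\phi,\psi'+iA\psi\ra=-\int_{\partial\Omega_t}\bar\phi\pi$. With
$L\psi=\sqrt{2\kappa}\,\psi|_{\partial\Omega_t}$ this reads
\begin{equation}
 \psi'+G\psi=L^\dagger u,\qquad y=L\psi-u,\qquad
 G=iA+\tfrac12L^\dagger L .
\label{eq:system}
\end{equation}
The quantization rules extend these equations to many particles.

(Q1) For $k$ particles inside the tube let $E_k$ and $\cV_k$ be the
symmetric parts of $L^2(\Omega^k)$ and $H^1(\Omega^k)$. Put
$Y=L^2(\partial\Omega)$. Let $A$ be the sum of the forms
(\ref{eq:form}) for all particles and of the pair potentials. Define
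$L:\cV_k\to Y\tens E_{k-1}$ as $\sqrt{2\kappa k}$ times the boundary
value in the first variable. For $k=0$ set $A=L=0$.

(Q2) Let $E=\bigoplus_kE_k$. A vector in $E\tens\cF(L^2(I;Y))$ is a
square integrable function $\Psi(\sigma)\in Y^{\tens\sigma}\tens E$ of
a finite set $\sigma\subset I$. The measure is Lebesgue measure on
ordered tuples, with unit mass at $\emptyset$. At time $t$, the points
of $\sigma$ after $t$ label particles that have yet to enter, and those
before $t$ label particles that have left. The evolution is
\begin{equation}
 \Psi'(t;\sigma)+G\Psi(t;\sigma)=L^\dagger\Psi(t-;\sigma\cup t),\qquad
 \Psi(t+;\sigma\cup t)=L\Psi(t;\sigma)-\Psi(t-;\sigma\cup t),
\label{eq:history}
\end{equation}
where $t\pm$ denote one-sided limits in the first argument.

(Q3) Where the cross-section jumps, the Fock factor of the outgoing
face is split off from $E$, and then that of the incoming face is
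adjoined. The operator $U_M$ is the time ordered product of these maps
and of the evolutions (Q2).

For a cut region I use the section $\Omega_1\sqcup\Omega_2$, with
boundary $\partial\Omega_1\sqcup\partial\Omega_2$, and apply (Q3) to
each part separately. The proofs rest on two properties of (Q1), which
hold for each $k$. I drop the index on $\cV_k$.

(H) \emph{The maps $A(t):\cV\to\cV^*$ and $L(t)$ are $C^1$ in operator
norm, and $\la\psi,A\psi\ra+\lambda\|\psi\|^2\ge\alpha\|\psi\|_\cV^2$
for some $\lambda,\alpha>0$.}

Indeed, the pulled back kinetic form is uniformly elliptic with smooth
bounded coefficients. The operator $L(t)$ is the fixed trace map
followed by a bounded, boundedly invertible multiplier $J_t$ that is
smooth in $t$. Since $\Phi_t$ is bi-Lipschitz and its time derivatives
are Lipschitz, the Coulomb and contact potentials pull back to bounded
multiples of themselves, with factors smooth in $t$ in the supremum
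norm. All terms except the leading one are bounded by
$C\|\psi\|\|\psi\|_\cV$. For the singular potentials this follows from
Hardy's inequality, or from $\sup|\phi|^2\le C\|\phi\|\|\phi\|_{H^1}$
in $d=1$, applied in the variable $x_1$ after Sobolev extension.

Now consider a cut tube, and put
$\gamma=\partial\Omega_1\cap\partial\Omega_2$. Almost everywhere on
$\gamma$ the two normals are opposite, and the remainder of the two
boundaries is $\partial\Omega$ up to a null set. So $Y=Y_e\oplus Y_i$,
with exterior part $Y_e=L^2(\partial\Omega)$ and interior part
$Y_i=L^2(\gamma)\oplus L^2(\gamma)$. Let $X$ exchange the two copies of
$L^2(\gamma)$. Write $L=(L_e,L_i)$ and $L_\pm=\frac12(1\pm X)L_i$.

(C) \emph{The kernel of $L_-(t)$ is the form domain $\cV^M$ of the
glued tube, and on it $A$ and $L_e$ are the operators of the glued
tube. Moreover $L_-'=J'J^{-1}L_-$.}

For the first claim, Gauss' theorem shows that a piecewise $H^1$
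function lies in $H^1(\Omega)$ exactly when its two traces on $\gamma$
agree. Apply this in $x_1$ and use the symmetry. Both claims also use
that $J_t$ is the same on the two sides of $\gamma$.

\section{Quantum mechanics}

In this section $k$ is fixed, and I solve (\ref{eq:system}) on an
interval $[a,b]\subset I$. It is convenient to add a source $f$ to the
right side of the first equation. Call $(\psi,u,y,f)$ a \emph{regular
solution} if these equations hold with $\psi\in C(\cV)\cap C^1(E_k)$,
$u,y\in L^2(Y\tens E_{k-1})$ and $f\in L^2(E_k)$. Differentiating
$\|\psi\|^2$ gives
\begin{equation}
 \|\psi(t)\|^2+\int_a^t\|y\|^2
 =\|\psi(a)\|^2+\int_a^t\bigl(\|u\|^2+2\re\la\psi,f\ra\bigr).
\label{eq:balance}
\end{equation}
Hence, with $C$ depending only on the length of $I$,
\begin{equation}
 \sup_t\|\psi(t)\|+\|y\|_{L^2}\le
 C\bigl(\|\psi(a)\|+\|u\|_{L^2}+\|f\|_{L^2}\bigr).
\label{eq:estimate}
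\end{equation}
A \emph{solution} is a limit of regular ones in the norms appearing
here. It again obeys (\ref{eq:balance}). A \emph{trajectory} is a
solution with $f=0$. A regular solution is \emph{smooth} if
$\psi\in C^1(\cV)$, $u$ is $C^1$, and
$G\psi-L^\dagger u\in C^1(E_k)$.

These solutions do not depend on the parametrization $\Phi$ of the
tube. A change of $\Phi$ preserves the class $C(\cV)\cap C^1(E_k)$ and
the normal velocity $v\cdot\nu$. By (\ref{eq:gauss}) only the latter
enters the equation.

\stmt{Lemma 1} \emph{The data $(\psi(a),u,f)$ of smooth solutions are
dense. All data determine a unique solution. On trajectories, the map
$S_{ba}:(\psi(a),u)\mapsto(\psi(b),y)$ is unitary.}

\pf I use a commutator argument of the kind introduced by Friedrichs
\cite{Fr}. For small $\delta>0$, the real and imaginary parts of
$\la\psi,(1+\delta G)\psi\ra$ add up to at least
$\frac12\|\psi\|^2+\alpha\delta\|\psi\|_\cV^2$. By the Lax--Milgram
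theorem $R=(1+\delta G)^{-1}:\cV^*\to\cV$ exists and is $C^1$ in $t$.
Both $R$ and $R^\dagger$ satisfy
\[
 \|R\|_{E_k\to E_k}\le1,\qquad
 \|R\|_{E_k\to\cV}+\|R\|_{\cV^*\to E_k}\le C\delta^{-1/2},\qquad
 \|R\|_{\cV^*\to\cV}\le C\delta^{-1}.
\]
Thus $(R^\dagger)'=-\delta R^\dagger(G^\dagger)'R^\dagger$ is bounded
on $E_k$, uniformly in $\delta$ and $t$. For $\phi\in\cV$ the identity
$R^\dagger\phi=\phi-\delta R^\dagger G^\dagger\phi$ shows that
$R^\dagger\phi$ stays bounded in $\cV$ and tends to $\phi$ in $E_k$.
Consequently $\|(R^\dagger)'\phi\|=O(\delta^{1/2})$. By density,
$R^\dagger\to1$ and $(R^\dagger)'\to0$ strongly on $E_k$ as
$\delta\to0$.

Let $(w_0,w_1,w)$ be orthogonal to the data of all smooth solutions.
For $\phi\in C^1(E_k)$, the choice $\psi=R\phi$, $u=0$ is a smooth
solution with $f=R\phi'+R'\phi+GR\phi$. Put $w_\delta=R^\dagger w$.
Orthogonality for all $\phi$ says that $w_\delta\in H^1([a,b];E_k)$ and
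\[
 w_\delta'=G^\dagger w_\delta+(R^\dagger)'w,\qquad
 w_\delta(b)=0,\qquad w_\delta(a)=R^\dagger(a)w_0 .
\]
Since $\re\la w_\delta,G^\dagger w_\delta\ra\ge0$, it follows that
$\|w_\delta(t)\|\le\int_a^b\|(R^\dagger)'w\|$. This tends to zero by
dominated convergence, so $w=0$ and $w_0=0$. For any $u$ of class
$C^1$, the function $\psi=\delta RL^\dagger u$ gives a smooth solution,
because $G\psi-L^\dagger u=-\psi/\delta$. Hence $w_1=0$ too.

This proves density. Existence and uniqueness follow from
(\ref{eq:estimate}), and $S_{ba}$ is isometric by (\ref{eq:balance}).
Finally, the equation is equivalent to
$-\psi'+G^\dagger\psi=L^\dagger y-f$. The same argument backwards in
time gives a trajectory with prescribed $\psi(b)$ and $y$, so $S_{ba}$
is onto.
\epf

Trajectories can be restricted and, by uniqueness, concatenated. Extend
$S_{ba}$ by the identity on waves supported outside $[a,b]$. Then
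$S_{cb}S_{ba}=S_{ca}$. The operator is strongly continuous in $b$, and
hence, being unitary, jointly in $(a,b)$.

Next I reconnect a cut tube with a loss. For $0<r<1$ impose
$u_i=rXy_i$ on its trajectories. By Lemma 1 and a Neumann series, the
data $(\psi(a),u_e)$ determine such a trajectory uniquely. By
(\ref{eq:balance}) the map
$S^r_{ba}:(\psi(a),u_e)\mapsto(\psi(b),y_e)$ is a contraction.

\stmt{Lemma 2} \emph{As $r\uparrow1$, $S^r_{ba}$ converges strongly to
the operator $S_{ba}$ of the glued tube.}

\pf Put $\theta=(1-r)/(1+r)$, $G_e=iA+\frac12L_e^\dagger L_e$ and
\[
 G_r=G_e+\frac\theta2L_+^\dagger L_++\frac1{2\theta}L_-^\dagger L_-,
 \qquad \|\psi\|_r^2=\|\psi\|_\cV^2+\theta^{-1}\|L_-\psi\|^2 .
\]
For $\psi\in\cV$, the choice $u_i=rX(1+rX)^{-1}L_i\psi$ gives
$u_i=rXy_i$ and $G\psi-L_i^\dagger u_i=G_r\psi$. By (H) and (C), the
form $\lambda+G_r$ is coercive and the forms $G_r$ and $G_r'$ are
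bounded for the norm $\|\cdot\|_r$, uniformly in $r$ and $t$.

First fix $t$ and $\ell\in\cV^*$. Let $\chi\in\cV^M$ be the vector for
which $\ell-(\lambda+G_e)\chi$ vanishes on $\cV^M$, and put
$e_r=(\lambda+G_r)^{-1}\ell-\chi$. Then $\|e_r\|_r$ is bounded, so all
weak limit points of $e_r$ in $\cV$ lie in $\ker L_-=\cV^M$. Therefore
\[
 \la e_r,(\lambda+G_r)e_r\ra=\la e_r,\ell-(\lambda+G_e)\chi\ra
 -\tfrac\theta2\la L_+e_r,L_+\chi\ra\longrightarrow0,
\]
and so $\|e_r\|_r\to0$. By coercivity this remains true if $\ell$ is
perturbed by a functional whose norm dual to $\|\cdot\|_r$ tends to
zero.

Now take a smooth solution $(\psi,u,y,f)$ of the glued tube. There is
$h\in C^1(E_k)$ such that $(\lambda+G_e)\psi$ agrees on $\cV^M$ with
$\ell=h+L_e^\dagger u$. Put $\psi_r=(\lambda+G_r)^{-1}\ell$. By the
above, $\|\psi_r-\psi\|_r\to0$ for each $t$. Differentiation gives
$(\lambda+G_r)\psi_r'=\ell'-G_r'\psi_r$. Since $L_-\psi=L_-'\psi=0$,
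the right side differs from $\ell'-G_e'\psi$ by a functional whose dual
norm tends to zero. Hence also $\psi_r'\to\psi'$ in $\cV$. Both
$\psi_r$ and $\psi_r'$ are bounded in $\cV$, uniformly in $r$ and $t$.

Thus $\psi_r$ is a regular solution of the cut tube with $u_e=u$,
$u_i=rXy_i$ and source $\psi_r'-\lambda\psi_r+h$. Its source, its end
values and its exterior output converge to those of $\psi$. For
solutions with $u_i=rXy_i$, (\ref{eq:balance}) yields
(\ref{eq:estimate}) with $u_e,y_e$ in place of $u,y$, uniformly in $r$.
By Lemma 1 the data of $\psi$ can be taken arbitrarily close to those
of any given trajectory of the glued tube. The claim follows.
\epf

A plane wave illustrates the mechanism. Cut the line at $x=0$, take
$V=0$ and send in $e^{ik_0x}$ from the left, with $k_0>0$. Put
$\eta=(\kappa-k_0)/(\kappa+k_0)$. By (\ref{eq:waves}), the condition
$u_i=rXy_i$ on the transmission and reflection coefficients $\tau$ and
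$\varrho$ reads $\tau=r(1+\eta\varrho)$ and $\eta+\varrho=r\eta\tau$.
So
\begin{equation}
 \tau=(1-\eta^2)\sum_{j\ge0}r^{2j+1}\eta^{2j}.
\label{eq:example}
\end{equation}
Unless $k_0=\kappa$, every odd crossing number contributes, and only
the full sum gives $\tau=1$ at $r=1$.

\section{Quantum field theory}

I now solve (\ref{eq:history}). For later use I allow a splitting
$Y=Y_e\oplus Y_i$ in which only $Y_e$ is second quantized, while $Y_i$
is left \emph{open}. Rule (Q2) is the case $Y_i=0$. Put
$Z=E\tens\cF(L^2(I;Y_e))$ and fix the total particle number $n$.

A \emph{history} on $[a,b]$ consists of a measurable family
$\Psi(t;\sigma)$ with $n$ particles and of functions
$u,y\in L^2([a,b];Y_i\tens Z)$ with $n-1$ particles in $Z$. For almost
every $\sigma$, and on each interval into which $\sigma$ divides
$[a,b]$, the function $t\mapsto\Psi(t;\sigma)$ must be a trajectory
with
\[
 \text{input }\bigl(\Psi(t-;\sigma\cup t),\,u(t;\sigma)\bigr),\qquad
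 \text{output }\bigl(\Psi(t+;\sigma\cup t),\,y(t;\sigma)\bigr).
\]
The factor $Y_e^{\tens\sigma}$ is passive here.

\stmt{Lemma 3} \emph{The data $(\Psi(a),u)$ determine a unique history,
and the map $\cW:(\Psi(a),u)\mapsto(\Psi(b),y)$ is unitary.}

\pf Let $\Psi_{pq}$ be the part of the history in which $p$ points of
$\sigma\cap[a,b]$ lie before $t$ and $q$ lie after $t$. It vanishes for
$p+q>n$. For each $\sigma$ it is a single trajectory. Its $Y_e$-input
consists of final values of $\Psi_{p,q+1}$. Its initial value is
$\Psi(a;\sigma)$ if $p=0$, and is given by the $Y_e$-output of
$\Psi_{p-1,q}$ otherwise. So Lemma 1 determines all $\Psi_{pq}$
recursively, in order of increasing $p$ and, for fixed $p$, of
decreasing $q$. Measurability in $\sigma$ follows from the strong
continuity of $S_{ba}$.

Let $\alpha_{pq}$ and $\omega_{pq}$ be the squared norms of the initial
and final values of $\Psi_{pq}$, integrated over $\sigma$. The map
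$(\sigma,t)\mapsto\sigma\cup t$, with $t$ in the $(p+1)$-st position,
preserves measure. Integrating (\ref{eq:balance}) over $\sigma$
therefore gives
\[
 \omega_{pq}+\alpha_{p+1,q}+\|y_{pq}\|^2
 =\alpha_{pq}+\omega_{p,q+1}+\|u_{pq}\|^2 .
\]
By the recursion all terms are finite. The sum over $p$ and $q$
telescopes to
$\sum_p\omega_{p0}+\|y\|^2=\sum_q\alpha_{0q}+\|u\|^2$, which says that
$\cW$ is isometric. Since $S_{ba}$ is onto, the recursion can also be
run backwards from any $(\Psi(b),y)$.
\epf

When nothing is left open I write $U(b,a)$ for this unitary. It acts
trivially on the Fock factor of times outside $[a,b]$, and
$U(c,b)U(b,a)=U(c,a)$. It is jointly strongly continuous. Indeed,
$\Psi(t;\sigma)\to\Psi(t_0;\sigma)$ for almost every $\sigma$ as
$t\to t_0$, while $\|\Psi(t)\|$ is constant.

Let $(c_s\Psi)(\sigma)=\Psi(\sigma\cup s)$ be the annihilation operator
at time $s$. For almost every $s$, the family
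$(t,\sigma)\mapsto\Psi(t;\sigma\cup s)$ is a history on $[a,s]$ and on
$[s,b]$, with one more passive factor $Y$. By uniqueness,
\begin{equation}
 \Psi(s-;\,\cdot\cup s)=U(s,a)\,c_s\Psi(a),\qquad
 c_s\Psi(b)=U(b,s)\,\Psi(s+;\,\cdot\cup s).
\label{eq:spectator}
\end{equation}

\smallskip\noindent\emph{Proof of (a).} The operator $U_M$ is a product
of number conserving unitaries. It does not depend on $\Phi$, because
trajectories do not. It does not depend on the subdivision into tubes,
because $U(c,b)U(b,a)=U(c,a)$. For $\Omega=\R^d$ and
$\Phi_t=\mathrm{id}$ there is no boundary term, and (\ref{eq:system}) is
the many-body Schr\"odinger equation.
\epf

\noindent\emph{Proof of (c).} The interior Fock space of the cut tube
is the tensor product of those of its two parts. For $W=0$ or
$W=g\delta$ no term of the form couples the parts. Thus
$A=A_1\tens1+1\tens A_2$ and $L=(L_1\tens1,1\tens L_2)$. By the Leibniz
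rule, the product $\psi_1\tens\psi_2$ of regular solutions is a regular
solution. It has input $(u_1\tens\psi_2,\psi_1\tens u_2)$, output
$(y_1\tens\psi_2,\psi_1\tens y_2)$ and source
$f_1\tens\psi_2+\psi_1\tens f_2$. Passing to limits shows that products
of trajectories are trajectories. So the product
$\Psi_1(t;\sigma_1)\tens\Psi_2(t;\sigma_2)$ of two histories is a
history. By uniqueness the evolution factorizes. The maps (Q3)
factorize by definition.
\epf

\section{Composition}

It remains to prove (b). I first turn the trace into a time ordered
product, then remove the delay, and finally remove the loss.

\medskip\noindent\emph{The trace.} Consider a single cut tube over
$I=[0,T]$, and put $\varepsilon=T/N$ and $t_j=j\varepsilon$. Let
$U(b,a)$ be its evolution with all of $Y$ quantized. It acts on
$Z\tens\cF_i$, where $\cF_i=\cF(L^2(I;Y_i))$ has vacuum $|0\ra$. I
label waves by the side of the cut to which they belong. In this
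labelling $rK_N$ becomes the operator $K$ given by
$(K\phi)(s+\varepsilon)=rX\phi(s)$, with $K\phi=0$ on the first step.

The space $\cF_i$ is a tensor product with one factor for each step.
The operator $U_j=U(t_j,t_{j-1})$ acts only on $Z$ and the $j$-th
factor. The operator $\Gamma(KP)$ carries each factor to the next. It
puts the vacuum into the first factor and projects the last one onto
the vacuum. Summing over a product basis thus inserts a complete set of
states between consecutive operators $U_j$, and
\begin{equation}
 \sum_mr^m\Tr_m\bigl[U(T,0)\Gamma(K_NP)\bigr]
 =\la0|U_N\Gamma(KP)U_{N-1}\cdots\Gamma(KP)U_1|0\ra .
\label{eq:product}
\end{equation}
On $n$-particle states each step carries at most $n$ particles, so the
sum stops at $m=nN$. The right side is a contraction for all complex
$|r|\le1$. As $P\to1$ it converges strongly, coefficient by coefficient
in $r$, to the same product without $P$. Call this product $T_{r,N}$.

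\medskip\noindent\emph{Removing the delay.} Fix $0<r<1$ and an
$n$-particle vector $\Psi\in Z$. Put
\[
 \Xi_0=\Psi\tens|0\ra,\qquad \Xi_j=U_j\Gamma(K)\Xi_{j-1},\qquad
 \text{so that}\quad T_{r,N}\Psi=\la0|\Xi_N .
\]
All interior quanta of $\Xi_j$, meaning its quanta in $\cF_i$, lie in
step $j$. Let $\Xi_j^\perp$ be the part with at least one such quantum.
Then
$\|\Gamma(K)\Xi_j\|^2\le\|\Xi_j\|^2-(1-r^2)\|\Xi_j^\perp\|^2$. Summing
over $j$ gives
\begin{equation}
 (1-r^2)\sum_{j=1}^N\|\Xi_j^\perp\|^2\le\|\Psi\|^2-\|T_{r,N}\Psi\|^2 .
\label{eq:loss}
\end{equation}

On step $j$ let $\Xi(t;\sigma)$ be the history leading from
$\Gamma(K)\Xi_{j-1}$ to $\Xi_j$. Let $\hat u(s)$ and $\hat y(s)$ be the
parts of $\Xi(s-;\,\cdot\cup s)$ and $\Xi(s+;\,\cdot\cup s)$ in which
the quantum at $s$ is interior. They lie in $Y_i\tens Z\tens\cF_i$. Put
$u_N=\la0|\hat u$ and $y_N=\la0|\hat y$. The operator $\Gamma(K)$ does
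not change the component along $|0\ra$. So these components of the $N$
histories join to a single history on $I$ with $Y_i$ open, and Lemma 3
gives
\begin{equation}
 \cW(\Psi,u_N)=(T_{r,N}\Psi,\,y_N).
\label{eq:open}
\end{equation}
The unitary $\cW$ does not depend on $N$.

From now on $c_s$ annihilates interior quanta. For $s$ in step $j$,
(\ref{eq:spectator}) gives $c_s\Xi_j=U(t_j,s)\hat y(s)$. Together with
$c_{s+\varepsilon}\Gamma(K)=rX\Gamma(K)c_s$ it gives, for $j<N$,
\begin{equation}
 \hat u(s+\varepsilon)=rX\,Q(s)\,\hat y(s),\qquad
 Q(s)=U(s+\varepsilon,t_j)\,\Gamma(K)\,U(t_j,s).
\label{eq:delay}
\end{equation}
On the first step $\hat u=0$. Furthermore,
\begin{equation}
 \int_{t_{j-1}}^{t_j}\|\hat y\|^2\le n\|\Xi_j^\perp\|^2,\qquad
 \int_{t_{j-1}}^{t_j}\|y_N\|^2\le\|\Xi_j^\perp\|^2 .
\label{eq:flux}
\end{equation}
The first inequality holds because $\int\|c_s\Xi_j\|^2\xd s$ is the
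expected number of interior quanta. For the second, let $\Pi_s$ project
onto states with no interior quantum before $s$. Sorting by the
earliest quantum gives
$\|\Xi_j^\perp\|^2=\int\|\Pi_sc_s\Xi_j\|^2\xd s$. Since $\Pi_s$
commutes with $U(t_j,s)$, the integrand equals
$\|\Pi_s\hat y(s)\|^2\ge\|y_N(s)\|^2$.

By (\ref{eq:loss}), (\ref{eq:delay}) and (\ref{eq:flux}), both $\hat y$
and $\hat u$ are bounded in $L^2$ uniformly in $N$. Let
$\phi\in Y_i\tens Z$ have $n-1$ particles in $Z$. The vector
$\phi\tens|0\ra$ is fixed by the contraction $\Gamma(K)^\dagger$, and
$U$ is jointly strongly continuous. Hence
$Q(s)^\dagger(\phi\tens|0\ra)\to\phi\tens|0\ra$ as $N\to\infty$,
uniformly in $s$. So (\ref{eq:delay}) implies
\[
 \int_0^{T-\varepsilon}
 \bigl|\la\phi,u_N(s+\varepsilon)-rXy_N(s)\ra\bigr|^2\,\xd s
 \longrightarrow0 .
\]
Multiply by a continuous function of $s$ and move the shift onto that
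function. This shows that $u_N-rXy_N\to0$ weakly in $L^2$.

By (\ref{eq:open}), every weak limit point $(\Psi',y)$ of
$(T_{r,N}\Psi,y_N)$ therefore satisfies
\begin{equation}
 \cW(\Psi,rXy)=(\Psi',y),\qquad\text{and hence}\qquad
 \|\Psi'\|^2=\|\Psi\|^2-(1-r^2)\|y\|^2 .
\label{eq:fixed}
\end{equation}
For $\Psi=0$ this forces $\Psi'=0$ and $y=0$. So the limit point is
unique, and the whole sequence converges weakly. Write $T_r\Psi=\Psi'$.
By (\ref{eq:loss}) and the second inequality in (\ref{eq:flux}),
\[
 \limsup_N\|T_{r,N}\Psi\|^2
 \le\|\Psi\|^2-(1-r^2)\liminf_N\|y_N\|^2\le\|T_r\Psi\|^2 .
\]
Thus $T_{r,N}\to T_r$ strongly.

\medskip\noindent\emph{Removing the loss.} By (\ref{eq:fixed}),
$T_r\Psi$ is the final value of a history all of whose trajectories
obey $u_i=rXy_i$. It is thus computed by the finite recursion in the
proof of Lemma 3, with $S^r_{ba}$ in place of $S_{ba}$. Suppose that
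the initial values and exterior inputs of $\Psi_{pq}$ converge in $L^2$
to those for the glued tube as $r\uparrow1$. The operators $S^r_{ba}$
are contractions, and by Lemma 2 they converge strongly for each
$\sigma$. By dominated convergence the final values and exterior
outputs of $\Psi_{pq}$ converge as well. By induction $T_r$ converges
strongly to the evolution of the glued tube.

\medskip\noindent\emph{General regions.} A face shared by $M_1$ and
$M_2$ is split off from one of them before it is adjoined to the other.
So the argument for (\ref{eq:product}) applies to it too. After
$P\to1$, the trace over such faces yields the map (Q3) of $M$, with a
factor $r$ for each particle that crosses them. The full regularized
trace is the time ordered product of these maps and of one operator
$T_{r,N}$ for each tube. All factors are contractions. The strong
limits $N\to\infty$ and $r\uparrow1$ may therefore be taken factor by
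factor, and they extend from fixed $n$ to the whole Fock space. The
result is $U_M$.

Finally, apply the regularized trace to a fixed vector. This gives
holomorphic functions of $r$ that are uniformly bounded on the unit
disc and converge on $(0,1)$ as $N\to\infty$. By Vitali's theorem for
Hilbert space valued functions they converge locally uniformly, and so
do their Taylor coefficients. This proves that the limits (\ref{eq:Um})
exist and that $\sum_mr^mU^{(m)}$ is the limit of the regularized
trace. Cauchy's estimate gives $\|U^{(m)}\|\le1$. Equation
(\ref{eq:glue}) follows, and (b) is proved.
\epf

\section{Three space dimensions}

A contact potential does not define a form on $H^1$ when $d\ge2$. For
$d\le3$ it does so on $H^2$, which leads to (d).

\smallskip\noindent\emph{Proof of (d).} Add
$\beta\sum_{j,l}\la\partial_j\partial_l\phi,\partial_j\partial_l\psi\ra$
to (\ref{eq:form}). Let $\cV_k$ consist of the symmetric functions that
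are $H^2$ in $x_1$, with values in $L^2$ of the other variables. Take
$Y=L^2(\partial\Omega;\C^{1+d})$, and let $L\psi$ be the boundary value
in $x_1$ of $\sqrt{2\kappa k}\,(\psi,\sqrt\beta\,\nabla_1\psi)$.

For $d\le3$ and any $\epsilon>0$, functions on a section obey
\[
 \sup|\phi|^2+\|\phi\|_{H^1}^2
 \le\epsilon\|\phi\|_{H^2}^2+C_\epsilon\|\phi\|^2 .
\]
Applied in $x_1$, this shows that the contact term and all lower order
terms have arbitrarily small relative form bound. The pulled back
coefficients are again smooth in $t$. This gives (H).

The operator $L(t)$ is the fixed trace of $(\psi,\nabla_1\psi)$,
followed by a boundedly invertible matrix multiplier $J_t$ that is the
same on both sides of a cut. A piecewise $H^2$ function lies in
$H^2(\Omega)$ exactly when the traces of the function and of its
gradient agree on $\gamma$. This gives (C).

The velocity $v$ still enters only through (\ref{eq:gauss}), and the
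form of a cut tube is still the sum of the forms of its parts. The
proofs of (a)--(c) use nothing else.
\epf

For $d=3$ this is a self-interacting field theory in four space-time
dimensions that satisfies (T1)--(T5) at every coupling. Unlike the
Lieb--Liniger gas, it is not Galilei invariant.

\section{Interpretation}

Unitarity gives the amplitudes a direct meaning. For a normalized
incoming $n$-particle state $\Psi$, the function $|U_M\Psi|^2$ is a
probability density for $n$ exit points on $\partial M$. Suppose that
$\beta=0$ and that nothing enters through the walls. Then $u=0$, which
by (\ref{eq:waves}) is the condition
$\partial_\nu\psi=i(\kappa+\frac12v\cdot\nu)\psi$. This is the
absorbing boundary rule for moving detectors \cite{Tu}. Its evolution
was constructed in \cite{FTT} for bounded domains at rest. Part (a)
extends that result to moving walls and to particles sent in through
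them.

Two features of field theory were anticipated for NRQM in \cite{Oe03}.
The first, boundary states with arbitrary particle number, is
confirmed. As (\ref{eq:example}) illustrates, they occur already for a
single particle. The second was pair creation, expected to appear once
one forgets how the crossings are connected. The symmetric Fock space
does forget this, but no pair creation is needed for consistency. The
operators $U_M$ conserve particle number, and for the empty state on
$\partial M$ only the term $m=0$ survives in (\ref{eq:product}). There
is no conflict with \cite{Ha}, since $m$ counts quanta of the waves
(\ref{eq:waves}). The individual terms $U^{(m)}$ depend on $\kappa$.
When $M$ is a time interval times all of space, their sum does not.

Let me also state the limits of the result. Walls move with bounded
speed. A detector in the shape of a ball times a time interval is a
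region. So are a four-ball with arbitrarily small polar caps cut off,
and its complement in a slab. The exactly round four-ball is not
covered. The composition rule is proved for the retarded regulator with
Abel summation, and I make no claim about other ways of summing
(\ref{eq:T5}). For Coulomb forces (a) and (b) hold, but a factorized
rule would presumably require boundary states for the electromagnetic
field. Relativistic fields and gravity are not treated here.

\begin{thebibliography}{99}
\bibitem{Oe03} R.~Oeckl, \emph{A ``general boundary'' formulation for
quantum mechanics and quantum gravity}, Phys. Lett. B \textbf{575}, 318
(2003), hep-th/0306025.
\bibitem{HY} J.~J. Halliwell and J.~M. Yearsley, \emph{Amplitudes for
spacetime regions and the quantum Zeno effect}, arXiv:1301.4373.
\bibitem{Ha} J.~B. Hartle, Phys. Rev. D \textbf{37}, 2818 (1988).
\bibitem{YT} N.~Yamada and S.~Takagi, Prog. Theor. Phys. \textbf{85},
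985 (1991).
\bibitem{AK} A.~Auerbach and S.~Kivelson, Nucl. Phys. B \textbf{257},
799 (1985).
\bibitem{Oe05} R.~Oeckl, \emph{General boundary quantum field theory:
Foundations and probability interpretation}, hep-th/0509122.
\bibitem{OO} R.~Oeckl and J.~Orendain Almada, \emph{Compositional
quantum field theory: An axiomatic presentation}, arXiv:2208.10385.
\bibitem{Oe10} R.~Oeckl, SIGMA \textbf{8}, 050 (2012), arXiv:1009.5615.
\bibitem{Oe12} R.~Oeckl, SIGMA \textbf{9}, 028 (2013), arXiv:1208.5038.
\bibitem{CO20} D.~Colosi and R.~Oeckl, \emph{Locality and general vacua
in quantum field theory}, arXiv:2009.12342.
\bibitem{Oe06} R.~Oeckl, \emph{Two-dimensional quantum Yang--Mills
theory with corners}, hep-th/0608218.
\bibitem{CO08} D.~Colosi and R.~Oeckl, \emph{Spatially asymptotic
S-matrix from general boundary formulation}, arXiv:0802.2274.
\bibitem{Pi} D.~Pickrell, \emph{$P(\phi)_2$ quantum field theories and
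Segal's axioms}, math-ph/0702077.
\bibitem{Lin} J.~Lin, \emph{The Bayes principle and Segal axioms for
$P(\phi)_2$, with application to periodic covers}, arXiv:2403.12804.
\bibitem{GKRV} C.~Guillarmou, A.~Kupiainen, R.~Rhodes and V.~Vargas,
\emph{Segal's axioms and bootstrap for Liouville theory},
arXiv:2112.14859.
\bibitem{KMW} S.~Kandel, P.~Mnev and K.~Wernli, \emph{Two-dimensional
perturbative scalar QFT and Atiyah--Segal gluing}, arXiv:1912.11202.
\bibitem{De} B.~Despr\'es, Ph.D. thesis, Universit\'e Paris IX Dauphine
(1991).
\bibitem{MS} J.~Malinen and O.~J. Staffans, J. Differential Equations
\textbf{231}, 290 (2006).
\bibitem{We} R.~Werner, Ann. Inst. H. Poincar\'e Phys. Th\'eor.
\textbf{47}, 429 (1987).
\bibitem{Tu} R.~Tumulka, \emph{Detection time distribution for several
quantum particles}, arXiv:1601.03871.
\bibitem{Oe05b} R.~Oeckl, \emph{States on timelike hypersurfaces in
quantum field theory}, hep-th/0505267.
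\bibitem{GC} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A
\textbf{31}, 3761 (1985).
\bibitem{HP} R.~L. Hudson and K.~R. Parthasarathy, Commun. Math. Phys.
\textbf{93}, 301 (1984).
\bibitem{Ch} A.~M. Chebotarev, Math. Notes \textbf{61}, 510 (1997).
\bibitem{Gr} M.~Gregoratti, Commun. Math. Phys. \textbf{222}, 181
(2001).
\bibitem{GJ} J.~Gough and M.~R. James, Commun. Math. Phys.
\textbf{287}, 1109 (2009), arXiv:0804.3442. A stepwise definition of
networks with finite delay, related to (\ref{eq:product}), is given by
L.~Bouten and J.~Gough, arXiv:2608.16608.
\bibitem{LL} E.~H. Lieb and W.~Liniger, Phys. Rev. \textbf{130}, 1605
(1963).
\bibitem{DJ} A.~Duca and R.~Joly, \emph{Schr\"odinger equation in
moving domains}, arXiv:2006.02082.
\bibitem{Fr} K.~O. Friedrichs, Trans. Amer. Math. Soc. \textbf{55}, 132
(1944).
\bibitem{FTT} L.~Frolov, S.~Teufel and R.~Tumulka, \emph{Existence of
Schr\"odinger evolution with absorbing boundary condition},
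arXiv:1912.12057.
\end{thebibliography}

\end{document}
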